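\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Precise large deviations beyond regular variation]{Precise large deviations for dependent sequences with semi-exponential and lognormal tails}
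\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine $\P(S_n>x)$ up to a factor $1+o(1)$ for partial sums of nonlinear time series whose tails are heavier than exponential and lighter than every power. One formula holds uniformly from the central limit zone, through the Cram\'er and transition zones, far into the big-jump domain. It combines a Cram\'er density, given by finitely many long-run cumulants, with the tail of one cluster, given by sums of polylogarithmically many terms. This extends A.V.~Nagaev's theory of semi-exponential sums to sequences with infinite memory and extremal clustering. We verify the hypotheses for polynomial functions of ARMA processes and of threshold autoregressions with Gaussian, Laplace or Weibull noise, and for the lognormal stochastic volatility model.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)$ be a centered stationary sequence and $S_n=X_1+\cdots+X_n$. We look for an asymptotic equivalent of $\P(S_n>x)$, uniform in $x$, when the tails are subexponential and all moments are finite. The main examples are Weibull-type (semi-exponential) and lognormal-type tails. They arise in standard models: the fourth powers of a Gaussian ARMA process have tails of the first kind, and stochastic volatility returns have tails of the second.

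For independent summands the basic result is due to A.V.~Nagaev \cite{Nag}; see also Denisov et al.\ \cite{DDS}.

\begin{theorem}\label{th:iid}
Let $(\xi_i)$ be iid with all moments finite and $\P(\xi_1>y)=c\,e^{-y^\beta}$ for large $y$, where $0<\beta<1$. If $n\to\infty$ and $x/n^{1/(2-2\beta)}\to\infty$, then
\[
\P(\xi_1+\cdots+\xi_n-n\E\xi_1>x)\sim n\,\P(\xi_1>x).
\]
\end{theorem}

Below this big-jump domain there are two further zones. Up to a constant multiple of $n^{1/(2-\beta)}$ the deviation is shared by all summands and Cram\'er's expansion holds. Beyond that point it is shared between one large summand and the rest. Asymptotics covering all zones were obtained in \cite{Nag}, by Rozovskii \cite{Roz}, and by Borovkov and Mogul'skii \cite{BM}.

For dependent sequences the precise theory has been developed mainly under regular variation. Mikosch and Wintenberger \cite{MW}, using an idea of Jakubowski \cite{Jak}, showed that $\P(S_n>x)\sim b_+\,n\,\P(|X_0|>x)$ in big-jump regions, where the constant $b_+$ is read off from the tails of short sums. Buraczewski et al.\ \cite{BDMZ} treated Kesten's recursion.

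Much less is known for lighter tails. Mikosch and Rodionov \cite{MR} obtained big-jump asymptotics for lognormal-type tails in two cases: $m$-dependent sequences with asymptotically independent extremes, and linear processes. They point out that their technique fails for Weibull-type tails. For such tails, logarithmic asymptotics are known for weighted sums (Gantert et al.\ \cite{GRR}) and for certain one-dimensional diffusions (Bazhba et al.\ \cite{BBLZ}, Ferr\'e \cite{Fer}). For powers of Gaussian processes, a localized optimal path and a first-order transition between the zones have been derived by non-rigorous methods \cite{NT,Mee,Smi}.

The difficulty is one of accuracy. If the tail is $e^{-R(x)}$ with $R(x)=x^\beta$, a change of level of order $x/R(x)$ already changes the probability by a constant factor. So the errors $\varepsilon x$ that regular variation tolerates are not allowed. Moreover, the neighbors of a large observation affect the exponent, and in general no constant $b_+$ exists.

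Our main result, Theorem~\ref{th:main}, states that
\begin{equation}\label{eq:main}
\P(S_n>x)\sim\int_x^\infty g_n(z)\,dz+\int_{-\infty}^{x-\sqrt n}\nu_{n,k}(x-z)\,g_n(z)\,dz
\end{equation}
uniformly for $0\le x\le\exp(n^{c})$. Here $g_n$ is an explicit Cram\'er density, $k$ is a fixed power of $\log(n+x)$, and
\begin{equation}\label{eq:nu}
\nu_{n,k}(y)=\P(S_k>y)+\frac{n-k}{k}\,\P(T_k>y),
\end{equation}
where $T_k$ is the sum over one period when the driving noise is made $k$-periodic. The result covers every Weibull exponent $\beta<1$ and assumes no form of asymptotic independence. It identifies the exact end point of the Cram\'er zone, and it gives the same big-jump domain as Theorem~\ref{th:iid}.

The use of short sums to describe long ones comes from \cite{Jak,MW}. The truncation and tilting estimates follow the iid tradition \cite{Nag,DDS}, and the Cram\'er zone is treated by the method of cumulants \cite{SS}. The main new step is Lemma~\ref{lem:one}. There we delete moderately large innovations one at a time, deleting only those that are locally almost maximal. Such an innovation costs much more probability than it contributes to the sum, and what survives the deletions is confined to short clusters. The periodic sums then count these clusters exactly.

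Section~\ref{sec:prel} contains the conditions, Section~\ref{sec:main} the main result and its proof, and Section~\ref{sec:ex} the examples.

\section{Preliminaries}\label{sec:prel}

Throughout, $R:[0,\infty)\to(0,\infty)$ is continuous, non-decreasing and regularly varying with index $\beta\in[0,1)$, and $R(y)/\log y$ eventually increases to infinity. We use the uniform convergence theorem and Potter's bounds \cite{BGT} freely. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Fading memory}
Let $(Z_t)_{t\in\Z}$ be iid in a measurable space and let $X_t=f(Z_t,Z_{t-1},\ldots)$ with $f$ measurable.

\medskip\noindent
{\em Condition} {\bf FM}. There are $\rho\in(0,1)$ and a measurable $w\ge1$ with $\P(w(Z_0)>y)\le Ce^{-cR(y)}$ such that the following holds. With $w^*(z)=\sup_{j\ge0}\rho^jw(z_j)$, the function $f$ is defined on $\{w^*<\infty\}$, $|f|\le w^*$, and for all $m\ge1$,
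\[
|f(z)-f(z')|\le\rho^m\,(w^*(z)+w^*(z'))\quad\text{if }z_j=z_j'\text{ for all }j<m.
\]

Put $f_m(z_0,\ldots,z_{m-1})=f(z_0,\ldots,z_{m-1},z_{m-1},z_{m-1},\ldots)$. Then
\begin{equation}\label{eq:fm}
|f_m|\le\max_{j<m}w(z_j),\qquad|f-f_m|\le2\rho^mw^*.
\end{equation}
Since $R(y)/\log y\to\infty$, a union bound gives
\begin{equation}\label{eq:wstar}
\P(w^*(Z_0,Z_{-1},\ldots)>y)\le Ce^{-cR(y)}.
\end{equation}
This bound uses only the marginal law of the $Z_t$, so it also holds for periodic noise.

\subsection{Tails of short blocks}
Let $(Z^\circ_t)$ be the $k$-periodic extension of $Z_1,\ldots,Z_k$, and set
\[
T_k=\sum_{t=1}^kf(Z_t^\circ,Z^\circ_{t-1},\ldots),\qquad A=\frac{12}{1-\beta}.
\]
The next condition takes the place of regular variation of the finite-dimensional distributions.

\medskip\noindent
{\em Condition} {\bf BT}. As $y\to\infty$, uniformly for $(\log y)^{A-1}\le k\le(\log y)^{A+1}$:
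\begin{enumerate}
\item[(i)] $\P(S_k>y)=e^{-(1+o(1))R(y)}$ and $\P(T_k>y)\le e^{-(1+o(1))R(y)}$;
\item[(ii)] for some $C_0\ge2$, for $V=S_k$ and $V=T_k$, and uniformly in $0\le h\le y/C_0$,
\[
\P(V>y-h)\le(1+o(1))\,e^{C_0hR(y)/y}\,\P(V>y)+e^{-2R(y)}.
\]
\end{enumerate}

Part (i) is only a logarithmic statement, and part (ii) is a one-sided bound on the hazard rate. Both can be checked without knowing the exact tails; see Section~\ref{sec:poly}.

\subsection{The Cram\'er density}
Assume {\bf FM} and $\E X_0=0$. Suppose that the largest gap between the ordered times $t_1,\ldots,t_r$ is $j$. Replacing $f$ by $f_j$ splits the variables $X_{t_i}$ into two independent groups. By \eqref{eq:fm} and \eqref{eq:wstar}, their joint cumulant is therefore $O(\rho^j)$. Summing over the times, we get constants $\chi_r$ with
\begin{equation}\label{eq:cum}
\cum_r(S_n)=n\chi_r+O(1),\qquad r\ge1.
\end{equation}
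We assume $\sigma^2:=\chi_2>0$. Fix $\kappa\in(1/(2-\beta),1)$ and an integer $r_0\ge2$ with $(r_0+1)(1-\kappa)>1$. Let $\Lambda(\theta)=\sum_{r=2}^{r_0}\chi_r\theta^r/r!$, and let $I$ be the Legendre transform of the restriction of $\Lambda$ to a small neighborhood of $0$. Near $0$ the function $I$ is analytic, and $I(t)=t^2/(2\sigma^2)+O(t^3)$. Define
\[
g_n(z)=(2\pi\sigma^2n)^{-1/2}\,e^{-nI(z/n)}\,\1_{\{|z|\le n^\kappa\}}.
\]
Then $\int g_n\to1$. If $\beta<1/2$ we may take $r_0=2$, and $g_n$ is a truncated normal density.

Finally, let $b_n$ be the largest solution of $b^2=\sigma^2nR(b)$. Thus $b_n=n^{1/(2-\beta)+o(1)}$ and $b_n/\sqrt n\to\infty$.

\section{Main result}\label{sec:main}

\begin{theorem}\label{th:main}
Assume {\bf FM}, {\bf BT}, $\E X_0=0$ and $\sigma^2>0$. Put $c_n=\exp(n^{1/(2A)})$ and $k=\lceil(\log(n+x))^A\rceil$. Then, as $n\to\infty$, relation \eqref{eq:main} holds uniformly for $0\le x\le c_n$.

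Moreover, let $\eps>0$. Given $S_n>x$, all $t\in[1,n]$ with $w(Z_t)>(n+x)^\eps$ lie in one interval of length $k$, with conditional probability tending to one uniformly in the same region.
\end{theorem}

Write $\overline\Phi$ for the standard normal tail and
\[
\tau_\beta=\min_{s>0}\,(s^{\beta-1}+s/2)=(2-\beta)(2-2\beta)^{-(1-\beta)/(2-\beta)}.
\]

\begin{corollary}\label{cor}
Under the conditions of Theorem~\ref{th:main} the following hold.
\begin{enumerate}
\item[(a)] If $\tau<\tau_\beta$, then uniformly for $0\le x\le\tau b_n$,
\[
\P(S_n>x)\sim\overline\Phi\Big(\frac{x}{\sigma\sqrt n}\Big)\exp\Big(\frac{x^2}{2\sigma^2n}-nI(x/n)\Big).
\]
\item[(b)] For every $\tau>0$,
\[
\frac{-\log\P(S_n>\tau b_n)}{R(b_n)}\to\min\Big\{\frac{\tau^2}2,\ \inf_{0<s\le\tau}\Big(s^\beta+\frac{(\tau-s)^2}2\Big)\Big\}.
\]
In particular, {\rm(a)} fails for every $\tau>\tau_\beta$.
\item[(c)] If $b_n\le x\le c_n$ and $\sqrt n\,R(x)/x\to0$, then $\P(S_n>x)\sim\nu_{n,k}(x)$.
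\end{enumerate}
\end{corollary}

\begin{remark}
The first term in \eqref{eq:nu} accounts for clusters cut by an end of the sample, and it cannot be dropped. For example, let $X_t=Z_t-Z_{t-1}/2$ with symmetric Weibull noise of exponent $q<1$. Then $-\log\P(S_k>y)\sim y^q$, whereas $T_k=(Z_1+\cdots+Z_k)/2$ has $-\log\P(T_k>y)\sim(2y)^q$.
\end{remark}

\begin{remark}
Like the constant $b_+$ in \cite{MW}, the function $\nu_{n,k}$ depends on the model and has no general closed form. We evaluate it in two cases in Section~\ref{sec:ex}. The theorem does not cover power tails, long memory, or recursions that contract only on average.
\end{remark}

\subsection{Scales}
We now prove Theorem~\ref{th:main}. It suffices to consider an arbitrary sequence $x=x_n\in[0,c_n]$. All statements below are for large $n$. Put
\begin{gather*}
N=n+x,\quad u=x\vee b_n,\quad v=100^{-1/(1-\beta)}u,\quad\lambda=\frac{R(v)}{2v},\quad\gamma=\frac{1-\beta}2,\\
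m=\lceil\log^2N\rceil,\qquad a=N^\eps,\qquad\Delta=N^{2\eps}.
\end{gather*}
Here $\eps\in(0,\gamma/8)$ is fixed and small; it is restricted further in Lemma~\ref{lem:bulk}. We have
\[
N^{1/2}\le u\le N,\qquad\lambda\sim50R(u)/u,\qquad\lambda\le N^{-\gamma/2},\qquad k\le2\sqrt n.
\]
In particular $\lambda N^{3\eps}\to0$. The symbol $N^{-\infty}$ denotes a quantity that is $O(N^{-j})$ for every $j$, uniformly in the variables present. For instance, $e^{-cR(a)}=N^{-\infty}$.

Write $\nu=\nu_{n,k}$. Since $\log n=o(R(a))$, {\bf BT}(i) gives
\begin{equation}\label{eq:log}
\nu(y)=e^{-(1+o(1))R(y)},\qquad a\le y\le4N.
\end{equation}
With $C_1=10C_0$ we also have
\begin{equation}\label{eq:lip}
\nu(y')\le(1+o(1))\,e^{C_1\lambda(y-y')}\,\nu(y),\qquad v/2\le y'\le y\le4u.
\end{equation}
Indeed, $R(y)/y\le5\lambda$ in this range. If $y-y'\le y/C_0$, use {\bf BT}(ii) and $ne^{-2R(y)}=o(\nu(y))$. Otherwise use $\nu(y')\le1\le e^{2R(y)}\nu(y)$. Potter's bounds give
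\begin{equation}\label{eq:pot}
R(y)\ge\tfrac32\,(v/y)^\gamma\,\lambda y,\qquad a\le y\le v.
\end{equation}

We work with the two non-increasing functions
\[
J(y)=\1_{\{y<0\}}+\nu(y\vee v),\qquad\Pi(y)=e^{-\lambda y_+}+\nu(y\vee v).
\]
The first will be the main term and the second will measure errors. Clearly $J\le\Pi$, and by \eqref{eq:lip},
\begin{equation}\label{eq:Pi}
\Pi(y-h)\le2e^{C_1\lambda h}\,\Pi(y),\qquad h\ge0,\ y\le3u.
\end{equation}

\subsection{Marked sites and clusters}
Let $V$ be any of $S_n,S_k,T_k$, and let $\widehat V$ be the same sum with $f_m$ in place of $f$. It is a function of $(Z_t)_{t\in\Gamma}$, where $\Gamma$ is $\{2-m,\ldots,n\}$, $\{2-m,\ldots,k\}$ or $\Z/k\Z$, respectively. Each term of $\widehat V$ depends on a {\em window} of $m$ consecutive sites. By \eqref{eq:fm}, \eqref{eq:wstar} and the monotonicity of $R(y)/\log y$,
\begin{equation}\label{eq:trunc}
\P(|V-\widehat V|>1)\le e_N:=e^{-cR(N)\log N}=N^{-\infty}\,\Pi(3u).
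\end{equation}

Call a site $t$ {\em marked} if $w(Z_t)>a$. This has probability $p_a=N^{-\infty}$. Let $\cM$ be the set of marked sites, and let $D$ be the sum of those terms of $\widehat V$ whose window meets $\cM$. Put $D^\pm=D\pm6ma|\cM|$. Let $(Z_t')$ be an independent iid sequence with the law of $Z_0$ given $w(Z_0)\le a$.

\begin{lemma}\label{lem:dec}
There is a random variable $B$, distributed as $\widehat V(Z')$ and independent of $(\cM,D)$, such that $B+D^-\le\widehat V\le B+D^+$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of sites at distance less than $m$ from $\cM$. Let $B$ be the value of $\widehat V$ after $Z_t$ is replaced by $Z_t'$ for all $t\in\mathcal N$. Given $\cM$, the variables entering $B$ are iid with the law of $Z_0'$. They are also conditionally independent of $(Z_t)_{t\in\mathcal N}$, which determines $D$. At most $3m|\cM|$ windows meet $\mathcal N$. By \eqref{eq:fm} each of them contributes at most $2a$ to $|\widehat V-D-B|$, and the other windows contribute nothing.
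\end{proof}

Link two marked sites if their distance is less than $2m$, and call the connected components {\em clusters}. A cluster is {\em short} if it lies in an interval, or arc, of at most $k/4$ sites. Let $\cO$ be the event that $\cM$ is a single short cluster, and let $\cI=\{\cM\ne\emptyset\}\setminus\cO$. Define
\[
\mu_V=\frac{\P(D\in\cdot\,,\cO)}{(1-p_a)^{|\Gamma|}}=\sum_{\mathcal C}\Big(\frac{p_a}{1-p_a}\Big)^{|\mathcal C|}\P(D\in\cdot\mid\cM=\mathcal C),
\]
where the sum is over all possible short clusters $\mathcal C\subset\Gamma$. Let $\mu$ be the image of $\mu_{S_n}$ under $y\mapsto y_++\Delta$. For a measure on $\R$, a bar denotes its right tail.

\begin{lemma}\label{lem:mu}
We have the identity
\begin{equation}\label{eq:id}
\mu_{S_n}=\mu_{S_k}+\frac{n-k}k\,\mu_{T_k}.
\end{equation}
Moreover, with $\delta=C_1^{-1/\gamma}$,
\begin{align}
\overline\mu(y)&\le e^{-(1+o(1))R(y)},\qquad N^{3\eps}\le y\le3u,\label{eq:m1}\\
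\int_{[0,\delta v]}e^{C_1\lambda z}\mu(dz)&=N^{-\infty},\label{eq:m2}\\
\overline\mu(y)&\le(1+o(1))\,\nu(y\vee v)+N^{-\infty}e^{-\lambda y_+},\qquad y\le3u.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Fix the shape of a short cluster and consider its translates. A translate is {\em interior} if all windows meeting it occur in the sum. Otherwise it is cut at the left end or at the right end, but not at both, because $m=o(k)$. The cut translates contribute equally to $\mu_{S_n}$ and $\mu_{S_k}$. All interior translates give the same contribution, and there are $n-k$ more of them for $S_n$ than for $S_k$. On $\Z/k\Z$ there are exactly $k$ translates, each with this same contribution. This proves \eqref{eq:id}.

For $V=S_k,T_k$ we always have $|\widehat V-D|\le ka\le\Delta-1$. Hence \eqref{eq:trunc} and \eqref{eq:id} give
\[
\overline\mu(y)\le(1+o(1))\,\nu(y-2\Delta)+2ne_N,\qquad y\ge N^{3\eps}.
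\]
This yields \eqref{eq:m1} by \eqref{eq:log}, and it yields \eqref{eq:m3} for $y\ge v$ by \eqref{eq:lip}.

Let $(\theta,z_1)$ be $(\lambda,v)$ or $(C_1\lambda,\delta v)$. By \eqref{eq:pot}, $\theta z\le\frac23R(z)$ for $a\le z\le z_1$. Also $\mu(\R)\le2|\Gamma|p_a=N^{-\infty}$. Integration by parts gives
\[
\int_{[0,z_1]}e^{\theta z}\mu(dz)\le C\mu(\R)+\theta\int_{N^{3\eps}}^{z_1}e^{-R(z)/4}\,dz=N^{-\infty}.
\]
The second choice of $(\theta,z_1)$ proves \eqref{eq:m2}. The first, with Markov's inequality, proves \eqref{eq:m3} for $y<v$.
\end{proof}

\subsection{Only one short cluster contributes}

\begin{lemma}\label{lem:one}
For each of the three sums $V$, uniformly for $y\le3u$,
\[
\P(D^+>y,\ \cI)\le N^{-\infty}\,\Pi(y).
\]
\end{lemma}

\begin{proof}
Let $\cR$ be the event that all clusters are short; it includes the case $\cM=\emptyset$.

{\em Step 1: several short clusters.} Given $\cM$, different clusters contribute independently to $D$, and each contribution has the law it would have if that cluster were alone. A short cluster satisfies $6ma|\mathcal C|\le\Delta$. Also $\mu_V\le\mu_{S_n}$ by \eqref{eq:id}. Therefore
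\begin{equation}\label{eq:r}
\P(D^+>y,\ \cR,\ \text{exactly $r$ clusters})\le\overline{\mu^{*r}}(y)/r!.
\end{equation}
Write $\mu=\mu_0+\mu_1$, where $\mu_0$ is the restriction to $[0,\delta v]$. We claim that
\begin{equation}\label{eq:two}
\sum_{j\ge2}\overline{\mu_1^{*j}}(y)/j!\le N^{-\infty}\,\Pi(y),\qquad y\le3u.
\end{equation}

Put $s=(y/v)\vee\delta$, which is bounded. We have $\Pi(y)\ge\exp(-(s^\beta+o(1))R(v))$. For $s\ge1$ this follows from \eqref{eq:log}, and for $s\le1$ from $\lambda y_+\le sR(v)/2$. By \eqref{eq:m1}, $\mu_1(\R)\le\exp(-(\delta^\beta+o(1))R(v))$. So the terms $j\ge j_0$ satisfy \eqref{eq:two} if the constant $j_0$ is large enough.

For $2\le j<j_0$, cap each of the $j$ summands at $3u$ and round it down to an integer. There are at most $(4N)^j=e^{o(R(v))}$ outcomes. Hence \eqref{eq:m1} gives
\[
\overline{\mu_1^{*j}}(y)\le\exp\Big(-R(v)\Big[\min\Big\{\sum_{i\le j}s_i^\beta:\ s_i\ge\delta,\ \sum_{i\le j}s_i\ge s\Big\}+o(1)\Big]\Big).
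\]
The function $s_1^\beta+s_2^\beta-(s_1+s_2)^\beta$ is non-decreasing in each variable. So the minimum is at least $s^\beta+(2-2^\beta)\delta^\beta$. Since $\beta<1$, this proves \eqref{eq:two}.

By \eqref{eq:Pi} and \eqref{eq:m2}, convolution with $\mu_0$ turns a tail bound $K\Pi$ on $(-\infty,3u]$ into the bound $N^{-\infty}K\Pi$. Expand
\[
\sum_{r\ge2}\frac{\mu^{*r}}{r!}=\sum_{i+j\ge2}\frac{\mu_0^{*i}*\mu_1^{*j}}{i!\,j!}.
\]
For the terms $j\ge2$ use \eqref{eq:two}. The terms $j\le1$ have $i\ge1$, and for them use $\1_{\{y<0\}}\le\Pi(y)$ and $\overline{\mu_1}\le2\Pi$. With \eqref{eq:r} we obtain, for $y\le3u$,
\begin{equation}\label{eq:R}
\P(D^+>y,\ \cR\cap\cI)\le N^{-\infty}\Pi(y),\qquad\P(D^+>y,\ \cR)\le4\Pi(y).
\end{equation}

{\em Step 2: long clusters.} Put $Q=m^{2/\gamma}$ and $H=v/Q$. By \eqref{eq:pot},
\begin{equation}\label{eq:H}
R(z)\ge m^2\lambda z,\qquad a\le z\le H.
\end{equation}
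Let $\mathcal E$ be the event that fewer than $Q$ sites have $w(Z_t)>H$. Then
\[
\P(\mathcal E^c)\le(C|\Gamma|e^{-cR(H)})^Q\le e^{-cm^2R(v)}=N^{-\infty}\Pi(3u).
\]

On $\mathcal E$, repeat the following operation for as long as possible. In the current configuration choose the first site $t$ such that
\[
a<w(Z_t)\le H\quad\text{and}\quad w(Z_{t'})\le2w(Z_t)\ \text{ for all $t'$ at distance less than $m$ from $t$},
\]
and replace $Z_t$ by $Z_t'$. This affects at most $m$ windows. The contribution of each to $D$ is bounded in modulus by $2w(Z_t)$, both before and after the replacement. Also $|\cM|$ decreases by one. So the operation changes $D^+$ by at most $10m\,w(Z_t)$.

When the procedure stops, every marked site of weight $w\le H$ has a site of more than twice its weight at distance less than $m$. Following such steps, we see that every marked site is within distance $m(1+\log_2N)$ of one of the fewer than $Q$ sites of weight exceeding $H$. Hence every remaining cluster lies in an interval, or arc, of length
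\[
O(Qm\log N)=O\big((\log N)^{3+8/(1-\beta)}\big)=o(k).
\]
The final configuration therefore belongs to $\cR$. If the initial one does not, then the set $\cS$ of replaced sites is non-empty.

For a deterministic set $\cS$, let $Z^\cS$ be the configuration with $Z_t$ replaced by $Z_t'$ on $\cS$. We have shown that $\P(D^+>y,\ \cR^c\cap\mathcal E)$ is at most
\[
\sum_{\cS\ne\emptyset}\P\Big(D^+(Z^\cS)>y-10m\sum_{t\in\cS}w(Z_t),\ Z^\cS\in\cR,\ a<w(Z_t)\le H\text{ for }t\in\cS\Big).
\]
The configuration $Z^\cS$ is independent of $(Z_t)_{t\in\cS}$, and its law is bounded by $(1-p_a)^{-|\cS|}$ times the law of $Z$. By \eqref{eq:R} and \eqref{eq:Pi}, the sum is at most $8\Pi(y)\,((1+\vartheta)^{|\Gamma|}-1)$, where
\[
\vartheta=(1-p_a)^{-1}\,\E\big[e^{10C_1\lambda m\,w(Z_0)};\ a<w(Z_0)\le H\big].
\]
By \eqref{eq:H} the exponent is at most $10C_1R(w(Z_0))/m$. By {\bf FM}, the variable $R(w(Z_0))$ has an exponential moment. Hence $\vartheta\le Ce^{-cR(a)}=N^{-\infty}$, and the lemma follows.
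\end{proof}

\begin{proposition}\label{pr:D}
For $V=S_n$, uniformly for $y\le2u$,
\[
\P(D^\pm>y)=J(y)+o(\Pi(y)).
\]
\end{proposition}

\begin{proof}
The event $\cM=\emptyset$ contributes $(1+o(1))\1_{\{y<0\}}$. The event $\cI$ contributes $o(\Pi(y))$ by Lemma~\ref{lem:one}. The contribution of $\cO$ is at most $\overline\mu(y)$, so \eqref{eq:m3} gives the upper bound.

For the lower bound, let $v\le y'\le3u$ and $V=S_k$ or $T_k$. Since $|\widehat V-D|\le\Delta-1$,
\[
\P(V>y'+\Delta)\le e_N+\overline{\mu_V}(y')+\P(D^+>y',\ \cI).
\]
Apply Lemma~\ref{lem:one} to these two short sums and combine them by \eqref{eq:id}. This gives
\[
\overline{\mu_{S_n}}(y')\ge\nu(y'+\Delta)-N^{-\infty}\Pi(y').
\]
For $V=S_n$ we have $\P(D^->y,\cO)\ge(1-o(1))\,\overline{\mu_{S_n}}(y')$ with $y'=(y\vee v)+\Delta$. Finally, $\nu(y'+\Delta)\sim\nu(y\vee v)$ by \eqref{eq:lip}.
\end{proof}

\subsection{The bulk}
From now on $V=S_n$. Let $\widetilde B$ have density proportional to $g_n$.

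\begin{lemma}\label{lem:bulk}
Let $x\le n^{4/\gamma}$ and let $\eps$ be small enough. Then $\P(B\pm1>z)\sim\P(\widetilde B>z)$ uniformly for $z\le n^\kappa/3$. Moreover, for $|\theta|\le n^{\kappa-1}/\sigma^2$, both $\E e^{\theta B}$ and $\E e^{\theta\widetilde B}$ are at most $2e^{\sigma^2n\theta^2}$.
\end{lemma}

\begin{proof}
Put $L=ma$. Choose $\eps$ so small that $a\le\sqrt n$, $L^3n^{\kappa-1}\to0$ and $n(Ln^{\kappa-1})^{r_0+1}\to0$.

We use the following bound from \cite[Chapter 9]{FMN}. If $n$ random variables are bounded in modulus by $a$ and have a dependency graph of maximal degree less than $d$, then the $r$th cumulant of their sum is bounded in modulus by $2^{r-1}r^{r-2}\,n\,d^{r-1}a^r$. Here we may take $d=2m$, so $|\cum_r(B)|\le r!\,n\,(CL)^r$. Thus $\cK(\theta)=\log\E e^{\theta B}$ is analytic for $|\theta|\le c/L$, and $|\cK'''|\le CnL^3$ there.

On $\{\cM=\emptyset\}$ we have $B=\widehat S_n$. So \eqref{eq:fm} and \eqref{eq:wstar} give $\E|B-S_n|^r=N^{-\infty}$ for each $r$. By \eqref{eq:cum}, $\cum_r(B)=n\chi_r+O(1)$ for each fixed $r$. Consequently, for real $|\theta|\le n^{\kappa-1}/\sigma^2$,
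\begin{equation}\label{eq:K}
\cK(\theta)=n\Lambda(\theta)+o(1),\qquad\cK''(\theta)\sim n\sigma^2.
\end{equation}
This gives the exponential bound for $B$. The bound for $\widetilde B$ follows from $I(t)\ge t^2/(4\sigma^2)$ near $0$.

Under the law tilted by $e^{\theta B}$, the standardized variable $B$ has log-characteristic function $-t^2/2+O(L^3|t|^3/\sqrt n)$ for $|t|\le c\sqrt n/L^3$. By Esseen's smoothing inequality, its Kolmogorov distance from the standard normal law is $O(L^3/\sqrt n)$. The case $\theta=0$ proves the tail equivalence when $z/\sqrt n$ is bounded above.

Now let $z/\sqrt n\to\infty$ with $z\le n^\kappa/2$, and choose $\theta$ with $\cK'(\theta)=z$. Then $\theta\sim z/(\sigma^2n)$, and $\theta z-\cK(\theta)=nI(z/n)+o(1)$ by \eqref{eq:K}. With $\omega=\theta\sqrt{\cK''(\theta)}\sim z/(\sigma\sqrt n)$,
\[
\P(B>z)=e^{\cK(\theta)-\theta z}\Big(e^{\omega^2/2}\,\overline\Phi(\omega)+O(L^3/\sqrt n)\Big)\sim\frac{\sigma\sqrt n}{z\sqrt{2\pi}}\,e^{-nI(z/n)},
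\]
because $\omega L^3/\sqrt n\to0$. Since $I'(t)\sim t/\sigma^2$, the last expression is equivalent to $\int_z^\infty g_n$, and it is insensitive to replacing $z$ by $z\pm1$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:dec} and \eqref{eq:trunc},
\begin{equation}\label{eq:sand}
\P(D^->x+1-B)-e_N\le\P(S_n>x)\le\P(D^+>x-1-B)+e_N.
\end{equation}

{\em The case $x>n^{4/\gamma}$.} Here $u=x$ and $\Pi(x)\sim\nu(x)$. Both $|B|\le na$ and the support of $g_n$ are of size $o(1/\lambda)$. By Proposition~\ref{pr:D} and \eqref{eq:lip}, both sides of \eqref{eq:main} are equivalent to $\nu(x)$.

{\em The case $x\le n^{4/\gamma}$.} Let $B'$ be $B+1$ or $B-1$. Apply Proposition~\ref{pr:D} conditionally on $B$. The event $x-B'>2u$ has probability $o(1)$, so by monotonicity it contributes $o(\Pi(x))$. Also $\Pi(x)\le3\E\Pi(x-B')$, since $\P(B'\ge0)\to1/2$. Thus each side of \eqref{eq:sand} has the form
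\[
\E J(x-B')+o(\E\Pi(x-B')).
\]

Next we replace $B'$ by $\widetilde B$. Let $z_0=n^\kappa/3$, and let $\phi$ be $J$ or $\Pi$. The function $z\mapsto\phi(x-z)$ is non-decreasing. Integrating over its level sets and using Lemma~\ref{lem:bulk}, we get
\[
\E\phi(x-B'\wedge z_0)\sim\E\phi(x-\widetilde B\wedge z_0).
\]
Note that $\lambda\le Cb_n/n=o(n^{\kappa-1})$. By \eqref{eq:Pi} and Chernoff's bound with $\theta=z_0/(2\sigma^2n)$,
\[
\E[\Pi(x-B');B'>z_0]\le2\Pi(x)\,\E[e^{C_1\lambda B'};B'>z_0]=o(\Pi(x)),
\]
and the same holds for $\widetilde B$. Writing $\Psi=\E J(x-\widetilde B)$, we arrive at
\[
\P(S_n>x)=\Psi+o(\E\Pi(x-\widetilde B)).
\]

We now show that
\begin{equation}\label{eq:last}
\E\Pi(x-\widetilde B)=O(\Psi).
\end{equation}
It is enough to bound $\E e^{-\lambda(x-\widetilde B)_+}$. Note that $b_n\le\sigma^2n\lambda/4$ when $u=b_n$.

Suppose first that $x\le\sigma^2n\lambda/4$. Then $n\lambda^2\ge c\lambda u\to\infty$, and $-(\log g_n)'(z)=I'(z/n)\le\lambda/2$ for $-n^\kappa<z\le x+1/\lambda$. Hence
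\[
\int_0^\infty e^{-\lambda h}g_n(x-h)\,dh\le\frac{2g_n(x)}\lambda\le4\int_x^{x+1/\lambda}g_n(z)\,dz=O(\Psi).
\]
Suppose next that $x>\sigma^2n\lambda/4$. Then $u=x$. With $\theta=\lambda/8$,
\[
\E e^{-\lambda(x-\widetilde B)_+}\le2e^{-\theta x+\sigma^2n\theta^2}\le2e^{-\lambda x/16}\le2e^{-3R(x)}=o(\nu(x)),
\]
while $\Psi\ge\nu(x)/3$. This proves \eqref{eq:last}, and so $\P(S_n>x)\sim\Psi$.

By \eqref{eq:log} and \eqref{eq:pot}, $\nu(y)\le N^{-\infty}e^{-\lambda y}$ for $a\le y\le v$. Therefore, for any cutoff $y_0\in[a,v]$,
\[
J(y)=\1_{\{y<0\}}+\nu(y)\1_{\{y\ge y_0\}}+o(\Pi(y)).
\]
In view of \eqref{eq:last}, the choice $y_0=\sqrt n$ gives \eqref{eq:main}. The choice $y_0=v$ shows that $\sqrt n$ may be replaced by $v$ in \eqref{eq:main}.

Finally, $B$ is independent of $(\cM,D)$. So Lemma~\ref{lem:one} gives, in both cases,
\[
\P(S_n>x,\ \cI)\le e_N+N^{-\infty}\big(\E\Pi(x-1-B)+\Pi(x)\big)=o(\P(S_n>x)).
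\]
This proves the last assertion for small $\eps$, and hence for all $\eps>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Uniformly for $t$ in bounded sets and $s$ in compact subsets of $(0,\infty)$,
\[
nI(tb_n/n)=(t^2/2+o(1))R(b_n),\qquad-\log\nu(sb_n)=(s^\beta+o(1))R(b_n).
\]
Inserting this in \eqref{eq:main} gives (b). The part of the second integral with $x-z\le\varepsilon b_n$ is bounded by $\int_{x-\varepsilon b_n}^\infty g_n$, and the part with $z<0$ by $2\nu(x)$.

For (a), write $x=tb_n$ with $t\le\tau$, and use the cutoff $v\ge\eta b_n$, where $\eta=100^{-1/(1-\beta)}$. The second integral is at most $\exp(-(\ell+o(1))R(b_n))$, where $\ell$ is the minimum of $s^\beta+(t-s)_+^2/2$ over $\eta\le s\le t\vee\eta$. By the definition of $\tau_\beta$, we have $\ell\ge t^2/2+\eta(\tau_\beta-\tau\vee\eta)$. So the first integral dominates, and it is equivalent to the expression in (a).

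In (c) we have $u=x$, $\lambda\sqrt n\to0$ and $\Pi(x)\sim\nu(x)$. By \eqref{eq:lip}, $J(x-\widetilde B)/\nu(x)\to1$ in probability. By \eqref{eq:Pi} this ratio is bounded by $3e^{C_1\lambda|\widetilde B|}$, which is uniformly integrable. Hence $\Psi\sim\nu(x)$. The case $x>n^{4/\gamma}$ was settled above.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Functionals of polynomial growth}\label{sec:poly}
Let $Z_0\in\R^d$ have density $e^{-U}$. Assume that, for some $q>0$ and all $1\le\tau\le2$,
\begin{equation}\label{eq:U}
U(z)\sim U_0(z)\ \ (|z|\to\infty),\qquad U(\tau z)\le U(z)+C(\tau-1)(1+|z|^q),
\end{equation}
where $U_0$ is continuous, positive off the origin and positively homogeneous of degree $q$. This includes Gaussian, Laplace, logistic and symmetric Weibull noise.

Fix $\varrho\in(0,1)$ and put $\|z\|=\sup_{j\ge0}\varrho^j|z_j|$. Assume that, for some $p\ge1$ and $0\le p'<p$, and all $1\le\tau\le2$,
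\begin{align}
|f(z)-f(z')|&\le C\,\|z-z'\|\,(1+\|z\|+\|z'\|)^{p-1},\label{eq:H1}\\
|f(\tau z)-\tau^pf(z)|&\le C\,(1+(\tau-1)\|z\|^{p'}).\label{eq:H2}
\end{align}
Summing \eqref{eq:H2} over dyadic scales shows that $f_\infty(z)=\lim_{\tau\to\infty}\tau^{-p}f(\tau z)$ exists and that $|f-f_\infty|\le C(1+\|z\|^{p'})$. The function $f_\infty$ is homogeneous of degree $p$ and satisfies \eqref{eq:H1}.

For a two-sided sequence $z$, write $z^{(t)}=(z_t,z_{t-1},\ldots)$ and $\mathcal U(z)=\sum_tU_0(z_t)$. Define
\[
M=\sup_{\mathcal U(z)\le1}\ \max\Big\{\sum_{t\ge1}f_\infty(z^{(t)}),\ \sum_{t\le0}f_\infty(z^{(t)})\Big\}.
\]
If $q<p$, then $M$ is finite, because $\sum_t\|z^{(t)}\|^q\le C\,\mathcal U(z)$.

\begin{theorem}\label{th:poly}
Assume \eqref{eq:U}--\eqref{eq:H2}, $q<p$ and $M>0$. Then {\bf FM} and {\bf BT} hold with $R(y)=(y/M)^{q/p}$ for $y\ge1$. Hence, if $\E X_0=0$ and $\sigma^2>0$, Theorem~\ref{th:main} and Corollary~\ref{cor} apply with $\beta=q/p$.
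\end{theorem}

No uniqueness or non-degeneracy of the optimizers in $M$ is required.

\begin{proof}
By \eqref{eq:H1}, {\bf FM} holds with $\rho=\varrho^{1/2}$ and $w(z)=K(1+|z|)^p$ for large $K$. Let $S_k^*$ be $S_k$ with $Z_t$ replaced by $0$ for $t\le-k$. By \eqref{eq:wstar}, $\P(|S_k-S_k^*|>1)\le e^{-3R(y)}$ in the range of {\bf BT}. Below, $V^*$ denotes $S_k^*$ or $T_k$. It is a function of at most $2k$ innovations.

{\em Upper bounds in} (i). Let $\mathcal U(z)\le1$. There is $t_0\in[1,k]$ with $\|z^{(t_0)}\|\le Ck^{-1/q}$. Write $z=z'+z''$, with $z'$ supported on $t\le t_0$ and $z''$ on $t>t_0$. For $t\ge t_0$ we have $\|z'^{(t)}\|=\varrho^{t-t_0}\|z^{(t_0)}\|$. So \eqref{eq:H1} gives
\[
\sum_{t=1}^kf_\infty(z^{(t)})=\sum_{t\ge1}f_\infty(z'^{(t)})+\sum_{t\le k}f_\infty(z''^{(t)})+O(k^{-1/q}).
\]
By homogeneity this is at most $M(\mathcal U(z')^{p/q}+\mathcal U(z'')^{p/q})+o(1)\le M+o(1)$. The same bound holds for a $k$-periodic $z$ whose sum of $U_0$ over a period is at most $1$. To see this, choose $t_0$ as before and compare $z$ with its restriction to $(t_0,t_0+k]$.

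Thus, if $W$ is the sum of $U_0(Z_t)$ over the innovations involved,
\[
V^*\le(M+o(1))\,W^{p/q}+Ck\,(1+W^{p'/q}).
\]
So $V^*>y-1$ forces $W\ge(1+o(1))R(y)$. Since $\E e^{\theta U_0(Z_0)}<\infty$ for every $\theta<1$ and $k=o(R(y))$, Chernoff's bound gives both upper bounds.

{\em Lower bound in} (i). Fix a small $\varepsilon>0$. The two sums defining $M$ are continuous on $\ell^q$. So there is a finitely supported $z$ with $\mathcal U(z)\le1$ for which one of them exceeds $M-\varepsilon$. If it is the second sum, shift $z$ by $k$. In either case $\sum_{t=1}^kf_\infty(z^{(t)})>M-2\varepsilon$ for large $k$.

Put $r=(y/(M-3\varepsilon))^{1/p}$. Consider the event that $|Z_t-rz_t|\le1$ when $z_t\ne0$, and $|Z_t|\le k$ for all other $t\in(-k,k]$. Its probability is at least $e^{-(1+o(1))r^q}$. On this event,
\[
S_k^*\ge r^p(M-2\varepsilon)-Ck^2(r^{p-1}+r^{p'})>y+1.
\]
Now let $\varepsilon\downarrow0$.

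{\em Proof of} (ii). For a large constant $K$, the event $\sum_t(1+|Z_t|^q)>KR(y)$ has probability at most $e^{-3R(y)}$. Let $h\le y/4$, and let $\mathcal A$ be the set of configurations outside this event with $V^*>y-h-1$. On $\mathcal A$ we have $|z_t|\le Cy^{1/p}$. By \eqref{eq:H2}, for $z\in\mathcal A$ and $0\le\theta\le1$,
\[
V^*((1+\theta)z)\ge(1+\theta)^p\,V^*(z)-Ck(1+\theta y^{p'/p})\ge y-h-1+\theta y/3-Ck.
\]
This exceeds $y+1$ for $\theta=3(h+C'k)/y$ with $C'$ large. A change of variables and \eqref{eq:U} give
\[
\P(V^*>y+1)\ge\P(Z\in(1+\theta)\mathcal A)\ge e^{-CK\theta R(y)}\,\P(Z\in\mathcal A).
\]
Since $kR(y)/y\to0$, this proves (ii) with $C_0$ large enough.
\end{proof}

\subsection{ARMA processes and threshold autoregressions}
Let $Y_t=G(Y_{t-1},Z_t)$ be the stationary solution of a recursion in a finite-dimensional normed space, with noise satisfying \eqref{eq:U}. Assume that $G$ is continuous and piecewise affine with finitely many polyhedral pieces, and that it is a contraction in its first variable, with constant $\varrho_0<1$. This includes causal vector ARMA processes in state-space form and continuous contractive threshold autoregressions.

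\begin{corollary}
Let $P$ be a polynomial of degree $p\ge1$, or let $P(y)=|y|^p$ with $p\ge1$. Put $X_t=P(Y_t)-\E P(Y_t)$. If $p>q$, $M>0$ and $\sigma^2>0$, then the conclusions of Theorem~\ref{th:main} and Corollary~\ref{cor} hold with $R(y)=(y/M)^{q/p}$.
\end{corollary}

\begin{proof}
Write $Y_t=\Upsilon(Z_t,Z_{t-1},\ldots)$ and take $\varrho\in(\varrho_0,1)$. Then $\Upsilon$ is Lipschitz for $\|\cdot\|$, which gives \eqref{eq:H1}. On each affine piece, the derivative of $\tau\mapsto G(\tau\xi)/\tau$ is a fixed vector times $\tau^{-2}$. Hence $|G(\tau\xi)-\tau G(\xi)|\le C(\tau-1)$. By contraction, $|\Upsilon(\tau z)-\tau\Upsilon(z)|\le C(\tau-1)$. This gives \eqref{eq:H2} with $p'=p-1$.
\end{proof}

Examples are the third and fourth sample moments of Gaussian ARMA processes, and sample autocovariances under Laplace noise. In the following case the cluster tail is explicit.

\begin{example}
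Let $Y_t=\varphi_1Y_{t-1}^+-\varphi_2Y_{t-1}^-+Z_t$ with $\varphi_1,\varphi_2\in[0,1)$. Let $Z_0$ be symmetric with $\P(Z_0>y)=\frac12e^{-y^q}$ for $y\ge0$, where $0<q<1$. Put $X_t=Y_t-\E Y_t$. The $Y_t$ are increasing functions of the noise, so $\sigma^2\ge\operatorname{var}(Y_0)>0$. We claim that \eqref{eq:main} holds with $\nu_{n,k}(y)$ replaced by
\[
\frac n2\,\exp\big(-((1-\varphi_1)y)^q\big).
\]

It suffices to show that $\P(V>y)\sim k\,\P(Z_0>(1-\varphi_1)y)$ for $V=S_k,T_k$ in the range of {\bf BT}. Put $j=\lceil\log^2y\rceil=o(k)$. As in \eqref{eq:trunc}, the innovations before time $1-j$ may be set to zero.

Since $Y_t\le\varphi_1Y_{t-1}^++Z_t^+$, we have $V\le(1-\varphi_1)^{-1}\sum_tZ_t^++Ck$, with at most $k+j$ terms in the sum. Theorem~\ref{th:iid} gives the upper bound. For the lower bound, fix $1\le t\le k-j$. If $Z_t>(1-\varphi_1)(y+k^3)$ and all other innovations are at most $k$ in modulus, then
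\[
V\ge Z_t\,\frac{1-\varphi_1^j}{1-\varphi_1}-Ck^2>y+1.
\]
These $k-j$ events are disjoint, and each has probability $(1+o(1))\,\P(Z_0>(1-\varphi_1)y)$. This proves the claim.

Here $\P(X_0>y)=e^{-(1+o(1))y^q}$. So for $\varphi_1>0$ the ratio $\P(S_n>x)/(n\P(X_0>x))$ tends to infinity in the big-jump domain: dependence changes the exponent.
\end{example}

\subsection{The lognormal stochastic volatility model}
Let $Z_t=(\zeta_t,\xi_t)$ be iid bivariate normal with standard marginals and any correlation. Put
\[
X_t=e^{Y_t}\xi_t,\qquad Y_t=\sum_{j\ge1}\psi_j\zeta_{t-j},
\]
where $|\psi_j|\le C\varrho^j$ for some $\varrho<1$, and $s^2=\sum_j\psi_j^2>0$. The $X_t$ are martingale differences, so $\sigma^2=e^{2s^2}$. Write $\overline F(y)=\P(X_0>y)$.

\begin{theorem}
Conditions {\bf FM} and {\bf BT} hold with $R(y)=\log^2(e+y)/(2s^2)$. Relation \eqref{eq:main} holds uniformly for $0\le x\le c_n$, with $g_n$ a truncated normal density and with $n\overline F$ in place of $\nu_{n,k}$. In particular:
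\begin{enumerate}
\item[(a)] $\P(S_n>x)\sim\overline\Phi(x/(\sigma\sqrt n))$ uniformly for $0\le x\le\tau\frac{\sigma}{2s}\sqrt n\log n$ if $\tau<1$, and this fails if $\tau>1$;
\item[(b)] $\P(S_n>x)\sim n\overline F(x)$ if $x/(\sqrt n\log n)\to\infty$ and $x\le c_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\rho=\varrho^{1/2}$ and $w(z)=Ke^{K|z|}$. If $w^*(z)\le W$, then $K|z_j|\le\log W+j\log(1/\rho)$. For large $K$ this gives $|f(z)|\le W^{1/2}$. If also $w^*(z')\le W$, and $z,z'$ agree in the first $m$ coordinates, then the two exponents differ by at most $CK^{-1}\varrho^m(m+\log W)$. These two bounds prove {\bf FM}.

Since $Y_0$ and $\xi_0$ are independent, $\overline F(y)=e^{-(1+o(1))R(y)}$. Let $0\le h\le(1-\varepsilon)y$ and $\theta=\log(y/(y-h))$. Shifting the mean of $Y_0$ by $\theta$ gives
\begin{equation}\label{eq:sv}
\begin{split}
\overline F(y-h)&\le e^{2\theta s^{-2}\log y}\,\overline F(y)+\P(Y_0+\theta>2\log y)\\
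&\le(1+o(1))\,e^{C_\varepsilon h(\log y)/y}\,\overline F(y).
\end{split}
\end{equation}

The correlations of $(Y_t)$ at non-zero lags are bounded above by some $r\in[0,1)$. So for small $\varepsilon>0$, uniformly in $j\ge1$,
\begin{align*}
\P(|X_0|\wedge|X_j|>y^{1-\varepsilon})&\le2\P(|\xi_0|>y^\varepsilon)+\P(Y_0+Y_j>2(1-2\varepsilon)\log y)\\
&\le e^{-(1+c)R(y)}.
\end{align*}
After replacing $f$ by $f_{\lfloor k/4\rfloor}$, any two terms of $T_k$ have the same joint law as two terms of the stationary sequence. By \eqref{eq:fm} and \eqref{eq:wstar}, the marginal and pairwise estimates therefore also hold for the terms of $T_k$.

Let $V=S_k$ or $T_k$. Outside an event of probability $o(\overline F(y))$, at most one term of $V$ exceeds $y^{1-\varepsilon}$ in modulus. The others then contribute at most $ky^{1-\varepsilon}$, which is negligible by \eqref{eq:sv}. Thus $\P(V>y)\sim k\overline F(y)$. Together with \eqref{eq:sv}, this proves {\bf BT} and $\nu_{n,k}\sim n\overline F$.

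Part (a) follows from Corollary~\ref{cor}, because $\tau_0b_n\sim\frac\sigma{2s}\sqrt n\log n$. In (b) we have $\sqrt n(\log x)/x\to0$, so $\int_x^\infty g_n=o(\overline F(x))$. Use \eqref{eq:main} with the cutoff $v$. By \eqref{eq:sv} and dominated convergence, the second integral is equivalent to $n\overline F(x)$.
\end{proof}

\end{document}
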